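# Exact clique counts in graphs with a forbidden clique minor or immersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a 2016 conjecture of Wood: there is a constant $\lambda<1$ such that, for all $t$ and all $k\ge\lambda t$, the $(t-2)$-trees have the most $k$-cliques among $K_t$-minor-free graphs of a given order. The main step is that an $n$-vertex $K_t$-minor-free graph has at most $4^{j+o(j)}n$ maximal cliques of size at least $t-j$, uniformly in $t$. We also prove, for all large $t$, the conjecture of Fox and Wei that an $n$-vertex graph with no $K_t$-immersion has at most $2^{t-2}(n-t+3)$ cliques. In both problems we determine all extremal graphs.

## 1. Introduction

Graphs are finite and simple. Let $c_k(G)$ be the number of $k$-vertex cliques of $G$, and let $c(G)$ be the total number of cliques, including the empty one.

### Minors

An *$\ell$-tree* is obtained from $K_\ell$ by repeatedly adding a vertex whose neighbourhood is an $\ell$-clique. An $n$-vertex $(t-2)$-tree has no $K_t$-minor, and its number of $k$-cliques is
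$$B(n):=\binom{t-2}{k}+(n-t+2)\binom{t-2}{k-1}.$$
Wood [10, Conjecture 20] conjectured that, for some constant $\lambda<1$, this is the maximum over all $K_t$-minor-free graphs whenever $k\ge\lambda t$ and $n\ge t-1$. He determined the maximum for $t\le 9$ and for $k=t-1$.

The best previous general result is due to Shi and Wei [8], building on Fox and Wei [2]. For $t-k\gg\log t$, they determined the maximum number of $k$-cliques per vertex up to a factor $1+o(1)$ in the exponent. This gives an asymptotic form of Wood's conjecture for $\lambda>2/3$. They also showed that the exact conjecture requires $\lambda\ge0.553$.

We prove the conjecture in full.

**Theorem 1.** *There is a constant $\lambda<1$ with the following property. Let $t\ge3$, $\lambda t\le k\le t-1$ and $n\ge t-1$. Every $n$-vertex $K_t$-minor-free graph $G$ satisfies $c_k(G)\le B(n)$, with equality if and only if $G$ is a $(t-2)$-tree.*

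Our $\lambda$ is very close to $1$, and we do not determine the best value. Section 3 raises the lower bound from $0.553$ to $(\sqrt5-1)/2\approx0.618$.

Theorem 1 rests on a bound for large maximal cliques. Hou and Zhao [5] showed that a $K_t$-minor-free graph has at most $4^{2t/5+o(t)}n$ maximal cliques in total. We need a bound whose coefficient does not depend on $t$.

**Theorem 2.** *There is an absolute constant $C>0$ such that, for $1\le j<t$, every $K_t$-minor-free graph on $n\ge t-j$ vertices has at most*
$$4^j\,2^{Cj^{4/5}}(n-t+j+1)$$
*maximal cliques with at least $t-j$ vertices.*

The base $4$ is best possible (Section 3).

### Immersions

A *$K_t$-immersion* consists of $t$ vertices, pairwise joined by edge-disjoint paths. This is the usual weak notion: the paths may pass through the $t$ vertices.

Fox and Wei [3] proved that, for large $t$, an $n$-vertex graph with no $K_t$-immersion has at most $2^{t+\log_2^2t}n$ cliques. They conjectured that the exact maximum is $2^{t-2}(n-t+3)$ for $n\ge t-2$. The case $n=t-2$ is trivial.

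Let $\mathcal E_t$ be the class of graphs that consist of a $(t-1)$-clique $Q$ and an independent set of further vertices, each with exactly $t-2$ neighbours in $Q$.

**Theorem 3.** *There is a constant $t_0$ with the following property. Let $t\ge t_0$ and $n\ge t-1$. Every $n$-vertex graph $G$ with no $K_t$-immersion satisfies $c(G)\le2^{t-2}(n-t+3)$, with equality if and only if $G\in\mathcal E_t$.*

We do not settle the case $t<t_0$, or the variant for strong immersions.

### Method

We adapt the method used by Dujmović, Fijavž, Joret, Sulanke and Wood [1] for graphs on surfaces. They study the *excess* of the clique count over a linear function of $n$. Contracting a reducible edge cannot decrease the excess, so only irreducible graphs matter. These are small, and their cliques are counted along a minimum-degree ordering.

For minors we make two changes. We count maximal cliques, with weights chosen to behave well under contraction. We also add a sublinear term to the excess, which makes separations of order somewhat larger than $t$ reducible. We then show that no large irreducible graph exists. For immersions, we show that irreducible graphs have far fewer cliques than the conjectured maximum.

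Our branching arguments are versions of the peeling process of [6, 7, 2, 3].

### Notation and quoted results

We write $N[v]$ for the closed neighbourhood of $v$. A *non-neighbour* of $v$ is a vertex outside $N[v]$. A set $D$ *dominates* a set $K$ if every vertex of $K\setminus D$ has a neighbour in $D$.

A *separation* of $G$ is a pair $(V_1,V_2)$ of proper subsets with union $V(G)$ and with no edge between $V_1\setminus V_2$ and $V_2\setminus V_1$. Its *order* is $|V_1\cap V_2|$.

We use three published results.

* **(TW)** [9] Every $10m$-connected graph is $m$-linked. That is, any $m$ disjoint pairs of vertices can be joined by $m$ vertex-disjoint paths.
* **(GLW)** [4, Theorem 1.3] Every graph of minimum degree at least $7t+7$ has a $K_t$-immersion.
* **(FW)** [3, Lemma 2.1] If a graph on $t+s$ vertices has $t$ vertices that each have fewer than $s/2+1$ non-neighbours, then it has a $K_t$-immersion.

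We also use a simple observation.

* **(O)** If $H-X$ is complete, then $H$ has at most $2^{|X|}$ maximal cliques. Indeed, a maximal clique is determined by its intersection with $X$.

## 2. Proof of Theorem 2

Fix $1\le j<t$ and put $q=t-j$. Call a clique *large* if it is maximal and has at least $q$ vertices. Define
$$w(G)=\sum_{K\text{ large}}3^{|K|-q}.$$
For $U\subseteq V(G)$, write $w(U)$ for $w(G[U])$. For an edge $ab$, let $U_{ab}$ be the union of the large cliques that contain both $a$ and $b$. Note that $U_{ab}\subseteq N[a]\cap N[b]$.

### 2.1 Three reductions

**Lemma 4.** *For every vertex $v$, separation $(V_1,V_2)$ and edge $ab$ of a graph $G$:*

1. $w(G)\le w(G-v)+w(N[v])$;
2. $w(G)\le w(V_1)+w(V_2)$;
3. $w(G)\le w(G/ab)+w(U_{ab})$.

*Proof.* A maximal clique of $G$ is maximal in every induced subgraph containing it. This gives parts 1 and 2. It also shows that the large cliques containing both $a$ and $b$ have total weight at most $w(U_{ab})$.

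Let $z$ be the contracted vertex of $G/ab$. Every other large clique $K$ of $G$ becomes a clique of the same size in $G/ab$. Assign $K$ to a maximal clique $Q$ of $G/ab$ containing this image. Then $Q$ is large. It suffices to show that the cliques assigned to $Q$ have total weight at most $3^{|Q|-q}$.

If $z\notin Q$, then $Q$ is a clique of $G$, so only $K=Q$ can be assigned to it.

Suppose $z\in Q$, and put $R=Q\setminus\{z\}$. By maximality, the only cliques that can be assigned to $Q$ are
$$R,\qquad \{a\}\cup(R\cap N(a)),\qquad \{b\}\cup(R\cap N(b)).$$
If all three are smaller than $Q$, each contributes at most a third of the weight of $Q$. Otherwise, by symmetry, $a$ is adjacent to all of $R$. Then the first and third cliques can be extended by $a$, so only the second can be assigned to $Q$. ∎

### 2.2 Small graphs

Put $s_0=(10^4j)^6$.

**Lemma 5.** *There is an absolute constant $C_1>0$ such that every $K_t$-minor-free graph $H$ with at most $q+s_0$ vertices satisfies*
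$$w(H)\le A:=4^j\,2^{C_1j^{4/5}}.$$

*Proof.* Consider a $K_t$-minor-free graph $H$ that contains a $q$-clique. Let $s=|V(H)|-q$, and let $\Delta$ be the largest number of non-neighbours of a vertex of $H$.

**(a)** *If $\Delta\le j^{1/3}$, then $w(H)\le4^j2^{j^{2/3}}$.*

We use the pairing idea behind [2, Lemma 2.1]. Let $K$ be a maximum clique, with $|K|=q+i$, and let $X=V(H)\setminus K$. For any vertex $u$, at most $\Delta^2$ other vertices are non-neighbours of $u$ or share a non-neighbour with $u$. So we can greedily cover all but at most $\Delta^2+1$ vertices of $X$ by disjoint edges, each of which dominates $V(H)$.

These edges and the vertices of $K$ are the branch sets of a complete minor. Hence there are at most $j-i-1$ such edges, and $|X|\le2(j-i)+j^{2/3}$. By (O),
$$w(H)\le3^i2^{|X|}\le4^j2^{j^{2/3}}.$$

**(b)** *If $s\ge2^{16}j$, then $\Delta>s^{7/8}$.*

Suppose that $\Delta\le s^{7/8}$, so in particular $\Delta\le s/4$. Let $K$ be a $q$-clique. We find $j$ disjoint stars in $H-K$, each having at most $16$ vertices and dominating $V(H)$. Together with $K$ they give a $K_t$-minor, a contradiction.

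To build the next star, take an unused centre $u\notin K$. At most $\Delta$ vertices are not dominated by $u$. At every stage, $u$ has at least $s-16j-\Delta\ge s/2$ unused neighbours outside $K$. By averaging, adding a suitable one multiplies the number of undominated vertices by at most $2\Delta/s\le s^{-1/16}$. After $15$ additions, at most $s^{7/8-15/16}<1$ undominated vertices remain. This proves (b).

Now start with $H$ as in the lemma and build a binary tree of induced subgraphs. A graph is a leaf if it has no $q$-clique or if it has $\Delta\le j^{1/3}$. Otherwise, choose a vertex $v$ with $\Delta$ non-neighbours. The left child is obtained by deleting $v$, and the right child by restricting to $N[v]$. By Lemma 4(1) and (a), $w(H)$ is at most $4^j2^{j^{2/3}}$ times the number of leaves.

Every step decreases $s$, and $s\ge0$ at internal nodes. So the depth is at most $s_0+1$.

By (b) and concavity, a right step from a node with $s\ge2^{16}j$ either reaches a leaf or decreases $s^{1/8}$ by at least $1/8$. Every other right step decreases $s$ by more than $j^{1/3}$. Thus the number of right steps on a path from the root is at most
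$$R=8s_0^{1/8}+2^{16}j^{2/3}+2=O(j^{3/4}).$$
The number of leaves is therefore at most $(s_0+2)^R=2^{O(j^{4/5})}$. ∎

### 2.3 There is no large irreducible graph

For real $s\ge1$, let $f(s)=2s-s^{5/6}$. Then $f(s)\ge1$ and $1\le f'(s)\le2$. Moreover,
$$f(s_1)+f(s_2)\le f(s_1+s_2)-\tfrac15s_1^{5/6}\qquad(1\le s_1\le s_2).\tag{1}$$
Indeed, $s_1^{5/6}+s_2^{5/6}-(s_1+s_2)^{5/6}$ increases with $s_2$, and $2-2^{5/6}>1/5$.

Define the *excess* of a graph $G$ on $n\ge q$ vertices to be
$$w(G)-Af(n-q+1).$$
Every large clique has weight at least $1$, and $f(s)\le2s$. So Theorem 2 follows from the next statement.

**Proposition 6.** *No $K_t$-minor-free graph has positive excess.*

*Proof.* Let $G$ be a counterexample with the least number $n$ of vertices, and put $s=n-q+1$. By Lemma 5, $n>q+s_0$. Every clique of $G$ has at most $t-1=q+j-1$ vertices.

**Step 1: no vertex or edge is reducible.** If $|U_{ab}|\le q+s_0$ for some edge $ab$, then Lemma 4(3), Lemma 5 and minimality give
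$$w(G)\le Af(s-1)+A\le Af(s),$$
a contradiction. The same argument applies to $N[v]$, using Lemma 4(1). Hence
$$|U_{ab}|>q+s_0\quad\text{and}\quad|N[v]|>q+s_0\tag{2}$$
for all edges $ab$ and vertices $v$. In particular, every edge and every vertex lies in a large clique.

Define the real number $x>0$ by
$$\min_v|N[v]|=q+x^6.$$
By (2), $x>10^4j$. Every vertex has at least $x^6-j$ neighbours outside any given clique.

**Step 2: every separation has order greater than $q-1+x^5/10$.** Suppose that $(V_1,V_2)$ has order $q-1+\delta$ with $\delta\le x^5/10$. Put $s_i=|V_i|-q+1$, so that $s_1+s_2=s+\delta$. Each $V_i$ contains a closed neighbourhood, so $s_i\ge x^6$. By Lemma 4(2), minimality and (1),
$$w(G)/A\le f(s_1)+f(s_2)\le f(s+\delta)-x^5/5\le f(s),$$
a contradiction.

**Step 3: dominating sets.** We find a large clique $K$ and disjoint sets $D_1,\dots,D_j\subseteq V(G)\setminus K$, each of which has size at most $2x^4$ and dominates $K$.

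*Case 1: some edge $ab$ has $|U_{ab}|\le q+x^4$.* Let $K$ be a large clique containing $a$ and $b$. By (2), we can choose distinct vertices $u_1,\dots,u_j\in U_{ab}\setminus K$. Each $u_i$ lies in a large clique inside $U_{ab}$. So it has at most $x^4$ non-neighbours in $U_{ab}$, and hence at most $x^4$ in $K$.

Form $D_i$ from $u_i$ by adding, for each of its non-neighbours $y\in K$, an unused neighbour of $y$ outside $K$. This is possible because $x^6-j>2jx^4$.

*Case 2: every edge $ab$ has $|U_{ab}|>q+x^4$.* Choose $a$ with $|N[a]|=q+x^6$, and a large clique $K$ containing $a$. Put $X=N[a]\setminus K$, so $|X|\le x^6$. Two facts hold.

* Every $u\in X$ has at most $x^6$ non-neighbours in $K$. This is because the edge $au$ lies in a large clique, and that clique is contained in $N[a]$.
* Every $b\in K$ has at least $x^4-j$ neighbours in $X$. For $b\ne a$, take the vertices of $U_{ab}\setminus K$. For $b=a$, take all of $X$.

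We build the sets $D_i\subseteq X$ in turn, each of size at most $x^3$. Throughout, every $b\in K$ has at least $x^4-j-jx^3\ge x^4/2$ unused neighbours in $X$.

Start $D_i$ with any unused vertex of $X$. This leaves at most $x^6$ vertices of $K$ undominated. By averaging, some unused vertex of $X$ is adjacent to at least a fraction $1/(2x^2)$ of the undominated vertices. Add it to $D_i$ and repeat. The process ends with
$$|D_i|\le12x^2\ln x+2\le x^3.$$

**Step 4: a $K_t$-minor.** Put $D=\bigcup_iD_i$ and $G'=G-K-D$. By Step 2, every separation of $G'$ has order greater than
$$x^5/10-3jx^4>100jx^4.$$
Also, every vertex of $G$ has at least $x^6-3jx^4>100jx^4$ neighbours in $G'$.

Choose a root in each $D_i$. List all pairs of distinct roots, and all pairs consisting of a root and another vertex of the same $D_i$. There are $m\le|D|+j^2\le3jx^4$ listed pairs. In particular, $G'$ is $10m$-connected.

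For each listed pair, choose a neighbour in $G'$ of each of its two members, so that all $2m$ chosen vertices are distinct. Applying (TW) to the chosen vertices, we join the listed pairs by paths whose interiors are disjoint and lie in $G'$.

Add the interior of each path to a set $D_i$ containing one of its ends. The resulting $j$ sets are disjoint, connected and pairwise adjacent, and each dominates $K$. Together with the vertices of $K$, they form a complete minor of order $|K|+j\ge t$. This is a contradiction. ∎

## 3. Wood's conjecture

*Proof of Theorem 1.* By Theorem 2, there is an absolute constant $M\ge1$ with the following property. For $1\le j<t\le n$, an $n$-vertex $K_t$-minor-free graph has at most $M^j(n-t+1)$ maximal cliques of size $t-j$. Set
$$\lambda=1-\frac1{5M^2},\qquad \beta=\binom{t-2}{k-1}.$$

We use induction on $n$. If $n=t-1$, then $B(n)=\binom nk$. Since $k\ge2$, only the complete graph attains this value. Now let $n\ge t$.

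*Case 1: $G$ has no $(t-1)$-clique.* For $k\le m\le t$ we have
$$\binom{m-1}k=\Big(1-\frac km\Big)\binom mk\le(1-\lambda)\binom mk.$$
Also $\binom{t-1}k=\frac{t-1}k\beta\le2\beta$. Every $k$-clique lies in a maximal clique, so
$$
\begin{aligned}
c_k(G)&\le(n-t+1)\sum_{j=2}^{t-k}M^j\binom{t-j}k\\
&\le2\beta(n-t+1)\sum_{j\ge2}M^j(1-\lambda)^{j-1}\\
&\le\tfrac12\beta(n-t+1)<B(n).
\end{aligned}
$$

*Case 2: $G$ has a $(t-1)$-clique $K$.* Here we follow Wood's argument for $k=t-1$ [10]. Let $X$ be the vertex set of a component of $G-K$. Since $G$ has no $K_t$-minor, some $v\in K$ has no neighbour in $X$.

Then $G$ is the union of $G_1=G[X\cup(K\setminus\{v\})]$ and $G_2=G-X$. These graphs meet in the $(t-2)$-clique $K\setminus\{v\}$. Their orders satisfy $t-1\le n_1,n_2<n$ and $n_1+n_2=n+t-2$. By induction,
$$c_k(G)=c_k(G_1)+c_k(G_2)-\binom{t-2}k\le B(n_1)+B(n_2)-\binom{t-2}k=B(n).$$

If equality holds, then $G_1$ and $G_2$ are $(t-2)$-trees. A $(t-2)$-tree can be built starting from any of its $(t-2)$-cliques, so $G$ is also a $(t-2)$-tree. Conversely, every $(t-2)$-tree attains $B(n)$. ∎

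### Lower-bound examples

For $t\ge3j-1$, let $H_j$ be $K_{t+j-1}$ minus a matching of $2j-1$ edges. It has $2^{2j-1}$ maximal cliques, all of size $t-j$. A $K_t$-minor in $H_j$ would have at most $t-j$ singleton branch sets, and so would need at least $t+j$ vertices. Thus $H_j$ is $K_t$-minor-free.

Pasting copies of $H_j$ along a $(t-j)$-clique creates no $K_t$-minor. Each new copy adds $2j-1$ vertices and $2^{2j-1}-1$ maximal cliques. So the base $4$ in Theorem 2 is optimal, even for arbitrarily large $n$.

Now fix $j$, and let $t\to\infty$ with $k/t\to\alpha\in(0,1)$. A random $k$-subset of $V(H_j)$ is a clique with probability tending to $(1-\alpha^2)^{2j-1}$. Also,
$$\frac{B(t+j-1)}{\binom{t+j-1}k}\to(1-\alpha)^j(1+j\alpha).$$
Therefore
$$\frac{c_k(H_j)}{B(t+j-1)}\to\frac{(1+\alpha)^{2j-1}(1-\alpha)^{j-1}}{1+j\alpha}.$$
If $\alpha<(\sqrt5-1)/2$, then $(1+\alpha)^2(1-\alpha)>1$, and this limit exceeds $1$ for large $j$. Hence Theorem 1 requires $\lambda\ge(\sqrt5-1)/2$.

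## 4. Proof of Theorem 3

In this section $t$ is sufficiently large, logarithms have base $2$, and all asymptotic estimates are uniform in $n$.

Call a graph *irreducible* if it is $(t-2)$-connected and has minimum degree at least $t-1$. We first show that such connectivity turns a nearly complete $t$-set into an immersion.

**Lemma 7.** *Let $t\ge20$, and let $G$ be $(t-2)$-connected. Let $S$ be a set of $t$ vertices, each of degree at least $t-1$. If $S$ contains at most $t/10$ non-adjacent pairs, then $G$ has a $K_t$-immersion.*

*Proof.* Let $L$ be the number of non-adjacent pairs in $S$. We may assume $L\ge1$. Each $a\in S$ has at least as many neighbours outside $S$ as non-neighbours in $S$. So for each non-adjacent pair $a,b\in S$ we can reserve one edge from $a$ and one edge from $b$ to $V(G)\setminus S$, with all $2L$ reserved edges distinct.

Obtain $G'$ from $G$ by deleting the reserved edges and the edges inside $S$. Fix a vertex $z\notin S$.

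Let $y\notin S\cup\{z\}$. By the fan lemma, each of $y$ and $z$ has a fan in $G$ of $t-2$ paths to distinct vertices of $S$, with each path meeting $S$ only at its end. At least $t-4$ vertices of $S$ are ends of both fans.

Consider any bipartition of $V(G)$ that separates $y$ from $z$. One side contains at least $(t-4)/2$ of these common ends. The fan whose centre is on the other side then has at least $(t-4)/2$ crossing edges, none of them inside $S$. So every edge cut of $G'$ separating $y$ from $z$ has size at least
$$(t-4)/2-2L\ge2L.$$

By Menger's theorem, $G'$ has $2L$ edge-disjoint paths to $z$, one from the outer end of each reserved edge. (The path is trivial if that end is $z$.) For each non-adjacent pair $a,b\in S$, its two reserved edges and their two paths contain an $a$–$b$ path. These paths and the edges inside $S$ form a $K_t$-immersion. ∎

**Proposition 8.** *If $G$ is an irreducible $n$-vertex graph with no $K_t$-immersion, then $c(G)=o(2^t)\cdot(n-t+3)$ as $t\to\infty$.*

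*Proof.* Put
$$d=\lceil\log^3t\rceil,\qquad q=t-d,\qquad r=\Big\lfloor\frac t{160d}\Big\rfloor.$$

By (GLW), we can order $V(G)$ by repeatedly removing a vertex of degree at most $7t+6$. Let $N^+[v]$ consist of $v$ and its later neighbours. Then $|N^+[v]|\le8t$, and every clique lies in some $N^+[v]$.

Applying (FW) to $G[U]$ gives the following statement for every real $s\ge0$.

> $(*)$ If $|U|\le t+s$, then all but at most $t-1$ vertices $v\in U$ satisfy $|U\cap N[v]|\le t+s/2-1$.

Indeed, this is trivial if $|U|<t$. If $|U|=t+s'$ with $0\le s'\le s$, then a vertex violating the inequality has fewer than $s'-s/2+1\le s'/2+1$ non-neighbours in $U$.

Call a clique *extendable* if it is contained in a clique with at least $q$ vertices.

**Step 1: at most $2^tn/t^2$ cliques are not extendable.** Start with $U=N^+[u]$ for some vertex $u$. If $|U|=t+s$ with $s\ge0$, choose a vertex $v$ satisfying the inequality in $(*)$, and branch to $U\setminus\{v\}$ and $U\cap N[v]$. Every clique in $U$ lies in one of these two sets. Continue until all sets have fewer than $t$ vertices.

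The depth of this branching is $O(t)$, and each step of the second kind at least halves $s+2$. Hence there are at most $2^{O(\log^2t)}n$ sets $W$, each of size less than $t$, such that every clique of $G$ lies in one of them.

For such a set $W$, take a maximal matching in the complement of $G[W]$, and let $\nu$ be its size.

* If $\nu\ge d/4$, then $W$ contains at most $2^t(3/4)^{d/4}\le2^{t-d/10}$ cliques.
* If $\nu<d/4$, then $G[W]$ has at most $2^{d/2}$ maximal cliques, by (O). A non-extendable clique in $W$ lies in one of these that has fewer than $q$ vertices. So $W$ contains at most $2^{d/2+q}=2^{t-d/2}$ non-extendable cliques.

The total is at most $2^{t-d/10+O(\log^2t)}n\le2^tn/t^2$.

**Step 2: covering the extendable cliques.** For a $q$-clique $K$, let $K^*\supseteq K$ be the set of vertices with at most $8r$ non-neighbours in $K$. Then
$$|K^*|\le t-1.\tag{3}$$
Otherwise $K$ and $d$ further vertices of $K^*$ would form a $t$-set with at most $8rd+d^2\le t/10$ non-adjacent pairs, contrary to Lemma 7.

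Let $\mathcal F$ be a maximal family of $q$-cliques such that $|K\setminus K'|>8r$ for all distinct $K,K'\in\mathcal F$.

Let $Q$ be a clique with at least $q$ vertices, and let $K'$ be a $q$-subset of $Q$. By maximality, some $K\in\mathcal F$ satisfies $|K\setminus K'|\le8r$. No vertex of $Q$ has a non-neighbour in $K'$, so $Q\subseteq K^*$. By (3), there are therefore at most $2^{t-1}|\mathcal F|$ extendable cliques.

**Step 3: $|\mathcal F|\le n/\sqrt t$.** We begin with an observation.

> $(**)$ If $|W|\le t+2r$, then at most one $K\in\mathcal F$ satisfies $|K\setminus W|\le2r$.

Indeed, two such cliques $K,K'$ would have $|K\cup K'|\le t+6r$, and so $|K\setminus K'|\le6r+d\le8r$.

For $U\subseteq V(G)$, let
$$\mathcal F(U)=\{K\in\mathcal F:|K\setminus U|\le r\}.$$
Let $g(s)$ be the maximum of $|\mathcal F(U)|$ over all sets $U$ with $|U|\le t+s$. By $(**)$, $g(s)\le1$ for $s\le2r$.

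Now let $2r<s\le7t$ and $|U|\le t+s$. Let $W\subseteq U$ be the set of at most $t-1$ exceptional vertices in $(*)$. By $(**)$, at most one $K\in\mathcal F(U)$ has at most $r$ vertices in $U\setminus W$. Every other $K\in\mathcal F(U)$ contains more than $r$ vertices $v\in U\setminus W$, and it belongs to $\mathcal F(U\cap N[v])$ for each of them. Double counting gives
$$g(s)\le1+\frac{8t}r\,g(s/2).$$

Since $t/r=O(\log^3t)$, it takes $O(\log\log t)$ halvings to bring $7t$ below $2r$. Hence
$$g(7t)\le2^{O((\log\log t)^2)}=t^{o(1)}.$$
Each $K\in\mathcal F$ belongs to $\mathcal F(N^+[v])$ for each of its first $r$ vertices $v$. Thus
$$|\mathcal F|\le n\,g(7t)/r\le n/\sqrt t.$$

**Step 4: conclusion.** Since $n\ge t$, we have $n\le t(n-t+3)$. By Step 1, there are at most $2^t(n-t+3)/t$ non-extendable cliques.

Suppose $n\le t+8r$. The minimum degree is at least $t-1$, so every vertex has at most $n-t\le8r$ non-neighbours. Any $q$-clique $K$ would then have $K^*=V(G)$, contrary to (3). So there are no extendable cliques.

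Suppose instead that $n>t+8r$. Then $n\le(1+t/(8r))(n-t)=O(\log^3t)(n-t)$. By Steps 2 and 3, the number of extendable cliques is at most
$$2^{t-1}n/\sqrt t=o(2^t)\cdot(n-t).$$
The proposition follows in both cases. ∎

*Proof of Theorem 3.* A graph in $\mathcal E_t$ has at most $t-1$ vertices of degree at least $t-1$, so it has no $K_t$-immersion. It has exactly
$$2^{t-1}+(n-t+1)2^{t-2}=2^{t-2}(n-t+3)$$
cliques.

For the upper bound and the equality case, we use induction on $n$. The case $n=t-1$ is clear, so let $n\ge t$. If $G$ is irreducible, Proposition 8 gives strict inequality. Two cases remain.

*Case 1: $G$ has minimum degree at least $t-1$ and a separation $(V_1,V_2)$ of order at most $t-3$.* Both sides have at least $t$ vertices, and both contain the empty clique. By induction,
$$c(G)<c(G[V_1])+c(G[V_2])\le2^{t-2}\big(n+(t-3)-2t+6\big)=2^{t-2}(n-t+3).$$

*Case 2: some vertex $v$ has degree at most $t-2$.* Then $c(G)\le c(G-v)+2^{t-2}$, and the bound follows by induction.

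Suppose that equality holds. Then $N(v)$ is a $(t-2)$-clique and $G-v\in\mathcal E_t$. Let $Q$ be the $(t-1)$-clique in the definition of $\mathcal E_t$. The graph $G$ is a $(t-2)$-tree, so it is $(t-2)$-connected. If $N(v)\subseteq Q$, then $G\in\mathcal E_t$.

Otherwise $v$ has a neighbour $u\notin Q$. Let $a$ be the unique non-neighbour of $u$ in $Q$, and put $Q'=(Q\setminus\{a\})\cup\{u\}$. Since $N(v)$ is a clique containing $u$, we have $N(v)\subseteq Q'$.

The $t$-set $Q\cup\{u\}$ contains exactly one non-adjacent pair, and all its vertices other than $a$ have degree at least $t-1$. By Lemma 7, $a$ has degree at most $t-2$, so $N(a)=Q\setminus\{a\}$. It follows that every vertex outside $Q'\cup\{v\}$ has neighbourhood $Q\setminus\{a\}$. Thus $G\in\mathcal E_t$, with $Q'$ in place of $Q$. ∎
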